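\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals, url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\segre{\,\#\,}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title{On $F$-regularity and $F$-purity of the factors of a Segre product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Singh and Watanabe that a Segre product of irredundantly graded normal rings is $F$-regular, or $F$-pure, precisely when both factors are. The key point is that a factor of dimension at least two is a direct summand of the intersection of two localizations of the Segre product.
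\end{abstract}
\maketitle

\section{Introduction}

This note concerns the passage of Frobenius splittings between graded algebras $R$ and $S$, over a perfect field $\FF$ of positive characteristic, and their \emph{Segre product}
\[
R\segre S\colonequals\bigoplus_{n}R_n\otimes_\FF S_n.
\]
Hashimoto~\cite[Theorem~5.2]{Hashimoto} related the $F$-regularity of $R\segre S$ to that of $R$ and $S$ when each factor has a nonzero element of degree~$1$. Singh and Watanabe~\cite[Theorem~3.1]{SW} showed, for normal rings, that it is enough to have such elements in the fraction fields: the Segre product is then $F$-regular, or $F$-pure, exactly when both factors are. To pass from $R\segre S$ to the factors, they realize the three rings as section rings of $\QQ$-divisors~\cite{Demazure}, apply Watanabe's criteria in terms of the Frobenius action on the cohomology of the canonical sheaf~\cite{Watanabe}, and compare these using the K\"unneth formula. For the other direction, they refer to Hashimoto's argument for tensor products.

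We prove their theorem, in both directions and under the same hypotheses, as Theorem~\ref{theorem:main}. No divisors, duality, or cohomology are needed. Their place is taken by the following observation: if $\dim R\ge2$, then for suitable homogeneous elements $x,y$ of $R$ and~$u$ of $S$,
\[
(R\segre S)_{x\otimes u}\ \cap\ (R\segre S)_{y\otimes u}\ =\ R\segre S_u\ \cong\ R\otimes_\FF{[S_u]}_0.
\]
Splittings of $R\segre S$ extend to the ring on the left, while $R$ is a direct summand of the ring on the right. The statement about tensor products is obtained by linear algebra. The only input from tight closure theory is the standard description of the two properties by splittings.

The formal properties of splittings that we use are classical, see~\cite{HH, HR, MR}. Codimension two arguments for $F$-regularity are developed extensively by Hashimoto in~\cite{Hashimoto:bundles}, and the correspondence between splittings of a variety and of its quotient by a torus is treated by Achinger, Ilten, and S\"u\ss~\cite{AIS}; we do not use either theory.

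Singh and Watanabe also use Segre products to obtain normal rings of finite Frobenius representation type that fail to be Cohen-Macaulay. The last section, which is independent of the others, verifies their example directly.

\section{Preliminaries}

Rings are commutative, nonzero, and of prime characteristic $p$, and $q$ denotes a power~$p^e$ with $e\ge1$. A \emph{$q$-map} on a ring $A$ is an additive map $\phi\colon A\to A$ with
\[
\phi(a^qb)\ =\ a\phi(b)\qquad\text{for all }a,b\in A.
\]
We say that $c\in A$ is \emph{split} if $\phi(c)=1$ for some $q$ and some $q$-map $\phi$. In that case, $\sigma(a)\colonequals\phi(ca^{q/p})$ defines a $p$-map with $\sigma(1)=1$, and $\sigma\circ\phi$ is a $pq$-map taking $c$ to $1$. Thus~$q$ may be increased at will.

We use $F$-purity and $F$-regularity in the following form:
\begin{quote}
$A$ is \emph{$F$-pure} if $1$ is split, and \emph{$F$-regular} if each nonzero element is split.
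\end{quote}
For an $\NN$-graded ring $A$, finitely generated over a perfect field $A_0$, these agree with the usual notions. For $F$-purity, this is because a finite pure extension splits~\cite{HR}. The second condition is strong $F$-regularity~\cite{HH}, which for such rings is equivalent to $F$-regularity and to weak $F$-regularity~\cite{LS}; the same identification is made in~\cite[\S3]{SW}. Note here that weakly $F$-regular rings are normal, and that a normal $\NN$-graded ring with $A_0$ a field is a domain. Recall also that such a ring has both properties if it is regular~\cite{HH}.

The following is well known; we include the proof.

\begin{lemma}
\label{lemma:transfer}
If a ring $A$ is $F$-regular (respectively, $F$-pure), then so is:
\begin{enumerate}[\ \rm(i)]
\item each subring $B$ admitting a $B$-linear retraction $\pi\colon A\to B$;
\item the subring $A_f\cap A_g$ of $A_{fg}$, for nonzerodivisors $f,g$ of $A$.
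\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a $q$-map $\phi$ on $A$ takes $c\in B$ to $1$, then so does the $q$-map $\pi\circ\phi|_B$ on $B$.

(ii) A $q$-map $\phi$ on $A$ extends to one on $A_{fg}$ by the rule $\phi(a/h^q)\colonequals\phi(a)/h$, for $h$ a monomial in $f$ and $g$. The extension preserves $A_f$ and $A_g$, and hence their intersection; this settles $F$-purity. If $A$ is $F$-regular and $0\neq c\in A_f\cap A_g$, choose $k$ with $f^kc\in A$, and then~$\phi$ with $\phi(f^kc)=1$. The $q$-map $b\mapsto\phi(f^kb)$ on $A_f\cap A_g$ takes $c$ to $1$.
\end{proof}

\section{$F$-regularity and $F$-purity}

All tensor products below are over $\FF$. The definition of the Segre product applies equally to $\ZZ$-graded rings, such as localizations at homogeneous elements.

\begin{theorem}[Singh-Watanabe]
\label{theorem:main}
Let $\FF$ be a perfect field of characteristic $p>0$, and let $R$ and $S$ be finitely generated normal $\NN$-graded $\FF$-algebras with $R_0=\FF=S_0$, each having a homogeneous element of degree $1$ in its fraction field.

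Then $R$ and $S$ are both $F$-regular if and only if $R\segre S$ is $F$-regular; likewise, they are both $F$-pure if and only if $R\segre S$ is $F$-pure.
\end{theorem}

\begin{proof}
Suppose first that $A\colonequals R\segre S$ has one of the two properties. By symmetry, it suffices to prove that $R$ has it as well. If $\dim R\le1$, then $R$ is regular, so assume that $\dim R\ge2$. Take homogeneous elements $x,y$ of $R$, of positive degree, that generate an ideal of height two. The normal domain $R$ is the intersection of its localizations at height one primes, and no such prime contains both $x$ and $y$, so
\[
R_x\cap R_y\ =\ R.
\]
Let $t=a/b$ have degree $1$, where $a,b\in S$ are nonzero and homogeneous, and set $u\colonequals ab$. Then $t$ is a unit in $S_u$, so ${[S_u]}_n=Ct^n$ for each $n$, where $C\colonequals{[S_u]}_0$.

After replacing $x,y,u$ by powers, they have the same degree. Then $f\colonequals x\otimes u$ and $g\colonequals y\otimes u$ belong to $A$, and are nonzerodivisors since a tensor product of injective $\FF$-linear maps is injective. Each element of $R_x\segre S_u$ is multiplied into $A$ by a power of the unit $f$, so $A_f=R_x\segre S_u$. Similarly, $A_g=R_y\segre S_u$ and $A_{fg}=R_{xy}\segre S_u$. Intersecting degree by degree,
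\[
A_f\cap A_g\ =\ (R_x\cap R_y)\segre S_u\ =\ \bigoplus_{n\ge0}R_n\otimes Ct^n\ \cong\ R\otimes C.
\]
An $\FF$-linear retraction $C\to\FF$ induces an $R$-linear retraction $R\otimes C\to R$, so Lemma~\ref{lemma:transfer} shows that $R$ inherits the property from $A$.

For the other direction, projection onto $\bigoplus R_n\otimes S_n$ is an $A$-linear retraction $R\otimes S\to A$. By Lemma~\ref{lemma:transfer}~(i), it suffices to show that each property passes from $R$ and $S$ to $R\otimes S$. As $\FF$ is perfect, $q$-maps $\phi$ on $R$ and $\psi$ on $S$ are both semilinear for the automorphism $\lambda\mapsto\lambda^{1/q}$ of~$\FF$, and hence define a $q$-map
\[
\phi\otimes\psi\colon\ r\otimes s\mapsto\phi(r)\otimes\psi(s)
\]
on $R\otimes S$. This fixes $1$ if $\phi$ and $\psi$ do, which settles $F$-purity.

Suppose that $R$ and $S$ are $F$-regular. Write a nonzero element of $R\otimes S$ as $c=\sum r_i\otimes s_i$, with the $r_i$ linearly independent over $\FF$. Let $n$ be the highest degree occurring in the $s_i$; say $s_1$ has a nonzero component of degree $n$. Choose a $q$-map $\psi_0$ on $S$ taking this component to $1$. For $s\in S_j$, let $\psi(s)$ be the component of $\psi_0(s)$ in degree $(j-n)/q$, which is zero unless this number lies in $\NN$. Then $\psi$ is again a $q$-map, with $\psi(s_i)\in\FF$ for each $i$, and $\psi(s_1)=1$. Hence
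\[
r\colonequals\sum\psi(s_i)^q\,r_i
\]
is nonzero, and $\phi(r)=1$ for some $q'$-map $\phi$ on $R$ with $q'\ge q$. A $p$-map $\sigma$ on $S$ with $\sigma(1)=1$ acts on $\FF$ by taking $p$-th roots, so replacing $(\psi,q)$ by $(\sigma\circ\psi,\,pq)$ does not change~$r$. We may therefore assume that $q=q'$, and then
\[
(\phi\otimes\psi)(c)\ =\ \sum\psi(s_i)\,\phi(r_i)\otimes1\ =\ \phi(r)\otimes1\ =\ 1.\qedhere
\]
\end{proof}

The proof also shows what happens when the gradings are redundant:

\begin{remark}
Let $R$ and $S$ be as in the theorem and of positive dimension, but drop the hypothesis on the fraction fields. Let $d_R$ be the greatest common divisor of the degrees in which $R$ is nonzero, and define $d_S$ likewise. Then $R\segre S$ is $F$-regular (respectively, $F$-pure) if and only if the Veronese subrings $R^{(d_S)}$ and $S^{(d_R)}$ are so.

Indeed, taking $t$ of degree $d_S$ in the proof gives $A_f\cap A_g\cong R^{(d_S)}\otimes C$ when $\dim R\ge2$, while the normal ring $R^{(d_S)}$ is regular when $\dim R=1$. Conversely, $R\segre S=R^{(d_S)}\segre S^{(d_R)}$ with the inherited gradings, and the second half of the proof does not use elements of degree~$1$. This accounts for~\cite[Example~3.2]{SW}.
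\end{remark}

Normality, on the other hand, cannot be omitted:

\begin{example}
Take $R\colonequals\FF[t^2,t^3]$ with $\deg t=1$, and $S\colonequals\FF[u,v]$ with $\deg u=2$ and $\deg v=3$. Since $S_1=0$, the ring $R\segre S$ is isomorphic to $S$, and is thus regular. But $R$ is not $F$-pure: a $p$-map $\sigma$ with $\sigma(1)=1$ would give $t^3=\sigma(t^{3p})=t^2\sigma(t^p)\in t^2R$.
\end{example}

\section{Finite Frobenius representation type}

A graded domain $A$ has \emph{finite Frobenius representation type} (FFRT) if the $A$-modules $A^{1/q}$, taken together, have only finitely many indecomposable summands up to isomorphism~\cite{SVdB}. The ring below is that of~\cite[Example~5.3]{SW}, where its properties are deduced from results of Shibuta~\cite{Shibuta} and of Smith and Van den Bergh~\cite{SVdB}, and from the K\"unneth formula. We use the ideas behind the first two, namely sandwiching by a polynomial ring and sorting a basis by weight, but all that is needed is a monomial basis.

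\begin{example}[Singh-Watanabe]
For $\FF$ perfect of characteristic $p\ge7$, set
\[
T\colonequals\FF[x,y,z,u,v]/(x^2+y^3-z^p),
\]
and give $x,y,z,u,v$ the weights $3p,\,2p,\,6,\,-1,\,-1$. The weight zero subring $A\colonequals T_0$ is the Segre product of $\FF[x,y,z]/(x^2+y^3-z^p)$ and $\FF[u,v]$. The hypersurface $T$ is a domain, singular only along $x=y=z=0$, so it is normal, as is its direct summand~$A$. We show that $A$ has FFRT and is not Cohen-Macaulay.

Set $Q\colonequals\FF[x,y,u,v]$, so that $T^p\subseteq Q$, and write $Q_j$ for its component of weight $j$. Given~$q$, set $r\colonequals q/p$. Over the subring $Q^r=\FF[x^r,y^r,u^r,v^r]$, the ring $T$ is free on the monomials $\mu=x^ay^bu^cv^dz^i$ with $0\le a,b,c,d<r$ and $0\le i<p$. Their weights satisfy $|w(\mu)|\le11pr$. Taking weight zero components, and then $q$-th roots, gives
\[
A^{1/q}\ =\ \bigoplus_{r\,\mid\,w(\mu)}\mu^{1/q}\,\big(Q_{-w(\mu)/r}\big)^{1/p}.
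\]
This is a decomposition of $A$-modules since $A\subseteq(Q_0)^{1/p}$. Independently of $q$, each summand is isomorphic to one of the finitely generated graded modules $(Q_j)^{1/p}$ with $|j|\le11p$. By the Krull-Schmidt theorem, $A$ has FFRT.

Next, set $X\colonequals x^2$, $Y\colonequals y^3$, $U\colonequals u^{6p}$, and $V\colonequals v^{6p}$. The $6p$-th power of each monomial in~$A$ lies in the three-dimensional ring $\FF[XU,XV,YU,YV]$, and $(XV)(YU)=(XU)(YV)$, so $XU,\ YV,\ XV+YU$ is a homogeneous system of parameters for $A$. The monomial $h\colonequals xy^2z^{p-1}u^{p-6}$ has weight $12p$, so $hU^2$, $hUV$, and $hV^2$ belong to $A$, and
\[
(XV+YU)\cdot hUV\ =\ XU\cdot hV^2+YV\cdot hU^2.
\]
However, $hUV$ is nonzero in $T/(X,Y)T=\FF[x,y,z,u,v]/(x^2,y^3,z^p)$, so it does not lie in $(XU,YV)A$. The parameters therefore do not form a regular sequence.
\end{example}

\end{document}
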